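\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\T{{\mathcal T}}
\def\p{\partial}
\def\one{{\mathbf 1}}
\def\Gr{\mathrm{Gr}}

\begin{document}
\title[Frobenius manifolds for star-shaped Newton diagrams]{On the Frobenius Manifolds for Singularities with Star-shaped Newton Diagrams}
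\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider isolated hypersurface singularities in $n\ge3$ variables whose Newton diagram is star-shaped about $(1,\dots,1)$. Near a large complex structure limit, we construct a primitive form whose Frobenius manifold is the full big quantum cohomology of a projective orbifold of dimension $n-2$. This covers cusp singularities in every dimension and all Calabi--Yau weight systems. We also show that the statement fails for general log canonical singularities.
\end{abstract}
\maketitle

\section{Introduction}

K.~Saito's theory of primitive forms \cite{KS,SaT} puts a Frobenius structure on the base of the universal unfolding of an isolated hypersurface singularity, and by M.~Saito \cite{MS1} a primitive form always exists. It is natural to ask which of these Frobenius manifolds come from the Gromov--Witten theory of a projective orbifold.

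For a tuple $A=(a_1,\dots,a_n)$ of positive integers with $n\ge 3$, put
\[
f_A:=x_1^{a_1}+\dots+x_n^{a_n}-q^{-1}x_1\cdots x_n,\qquad \chi_A:=\frac1{a_1}+\dots+\frac1{a_n}-1 .
\]
When $n=3$ and $\chi_A<0$, Shiraishi--Takahashi \cite{ST} proved that the cusp singularity $f_A$ gives the Frobenius manifold of the orbifold projective line $\PP^1_A$. We extend their theorem to all dimensions and to a much larger class of singularities.

Call the Newton diagram $\Gamma$ of an isolated singularity \emph{star-shaped} if all its maximal faces contain $\one:=(1,\dots,1)$. Triangulate $\Gamma$ so that $\one$ is a vertex of each maximal simplex, and let $B$ be the set of the other vertices. Projection along $\one$ gives the stacky fan of a toric orbifold $Y$, with homogeneous coordinates $y_b$ and toric divisors $D_b$ for $b\in B$. For a general ample divisor $\omega=\sum\omega_bD_b$, set
\begin{equation}\label{eq:pair}
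f_q:=\sum_{b\in B}q^{\omega_b}x^b-x_1\cdots x_n,\qquad
X:=\Big\{\sum_{i=1}^n\prod_{b\in B}y_b^{b_i}=0\Big\}\subset Y .
\end{equation}
Precise definitions are given in Section~\ref{sec:N}. The hypersurface $X$ may contain toric strata of $Y$, so our first task is to show that it is a smooth orbifold (Theorem~\ref{thm:X}). The main result is the following.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $\Gamma$ be a star-shaped Newton diagram in $n\ge3$ variables. The genus zero potential of $X$ converges near the large radius limit. For each small $q\neq0$, the singularity $f_q$ has a primitive form $\zeta$ of minimal exponent one such that the Frobenius manifold of $(f_q,\zeta)$ is isomorphic to a germ of the Frobenius manifold of $X$.
\end{thm*}

The isomorphism involves the whole Chen--Ruan cohomology, including the classes which do not come from $Y$. It extends to all genera (Corollary~\ref{cor:genus}). We single out three cases.

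\begin{cor*}[Corollaries~\ref{cor:CY} and \ref{cor:inv}]
The mirror isomorphism holds for the following.
\begin{enumerate}
\item The singularity $f_A$, for every $n\ge3$ and every $A$ with $\chi_A\le0$. Its mirror is $\PP^{n-2}$ with roots of orders $a_1,\dots,a_n$ along $n$ general hyperplanes.
\item The singularity $g-q^{-1}x_1\cdots x_n$, for every invertible polynomial $g$ whose weights have sum at most one. Its mirror is the quotient of the transposed hypersurface by its maximal diagonal group.
\item Every weight system with sum one which admits an isolated singularity, whether or not it admits an invertible polynomial.
\end{enumerate}
\end{cor*}

For $n=3$, the case $\chi_A=0$ is treated in \cite{SatT,KrS,MR,MSh}, the case $\chi_A>0$ in \cite{MT,Ro,IST2}, and cusp polynomials with a group action in \cite{BT}. The relation between invertible polynomials and cusp singularities is due to Ebeling--Takahashi \cite{ET}. In higher dimensions the closest result is that of Iritani--Milanov--Ruan--Shen \cite{IMRS}, who proved the mirror theorem for Fermat polynomials of Calabi--Yau type. This is the case $\chi_A=0$ of (i). To our knowledge the remaining cases with $n\ge4$ are new. We do not treat the range $\chi_A>0$, where $f_A$ has to be considered globally.

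In the last section we ask whether it is enough that $\one$ lies on $\Gamma$. For a Newton non-degenerate singularity, this means that it is log canonical but not canonical. The answer is no, even when $\one$ is a vertex.

\begin{thm*}[Theorem~\ref{thm:counter}]
There is a Newton non-degenerate isolated singularity in four variables, with $\one$ as a vertex of its diagram, for which no primitive form gives the quantum cohomology of a projective orbifold.
\end{thm*}

The proof in \cite{ST} rests on a reconstruction theorem for orbifold lines \cite{IST1}. Like \cite{IMRS,CCIT2}, we compare differential systems instead. The pair \eqref{eq:pair} follows the transposition rule of \cite{BH,HV}; see \cite{GKR} for mirrors of varieties of general type. Our input from Gromov--Witten theory is the mirror theorem without convexity of Wang \cite{W} (see also Zhou \cite{Z}), applied to an extended presentation of $X$ in the manner of \cite{CCIT1,JSZ}. The new points are the smoothness of $X$ and the identification of its entire quantum differential system with the Brieskorn lattice of the germ $f_q$.

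\section{Notations and Terminologies}\label{sec:N}

Throughout, $n\ge3$ and $0\in\NN$. The standard basis of $\RR^n$ is $e_1,\dots,e_n$, and we write $w_i:=w(e_i)$ for a linear form $w$. Cohomology has complex coefficients.

\subsection{Newton diagrams}
Let $g\in\CC\{x_1,\dots,x_n\}$ define an isolated singular point at the origin. Its Newton polyhedron $\Gamma_+$ is the convex hull of $\mathrm{supp}(g)+\RR^n_{\ge0}$. Its Newton diagram $\Gamma$ is the union of the compact faces of $\Gamma_+$. Parts (i) and (iii) below go back to Kouchnirenko \cite{Ko}.

\begin{lem}\label{lem:K}
\begin{enumerate}
\item Let $\emptyset\ne J\subset\{1,\dots,n\}$. If $\Gamma$ has no vertex in $\NN^J$, then it has a vertex in $\NN^J+e_k$ for at least $|J|$ indices $k\notin J$.
\item Let $w\neq0$ be a linear form with $w_i\ge0$ for all $i$ and $w\ge w(\one)$ on $\Gamma_+$. Then $w_i>0$ for all $i$.
\item Fix a subset of $\Gamma\cap\ZZ^n$ containing all vertices. A general polynomial $f$ with this support has an isolated singularity at the origin.
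\end{enumerate}
\end{lem}
\begin{proof}
(i) Here $g$ vanishes on $\CC^J$. Since the critical point is isolated, $\p_kg|_{\CC^J}\neq0$ for at least $|J|$ indices $k\notin J$. For such $k$, the form $v\mapsto v_k+2\sum_{i\notin J\cup\{k\}}v_i$ has minimum $1$ on $\Gamma_+$. A vertex attaining it lies in $\NN^J+e_k$.

(ii) Suppose that $J:=\{i\mid w_i=0\}$ is not empty. By (i), at least $|J|$ indices $k$ satisfy $w_k\ge w(\one)$. For such an index, $w_k$ is the only non-zero coefficient. So there is only one such index, while $|J|=n-1\ge2$.

(iii) The critical points near the origin lie on $\{f=0\}$. Consider a torus $(\CC^*)^J$. If $f|_{\CC^J}\ne0$, its zero set in the torus is smooth by Bertini's theorem. Otherwise (i) gives $|J|$ polynomials $\p_kf|_{\CC^J}$ with independent general coefficients, and these have finitely many common zeros in the torus.
\end{proof}

\begin{defn}
The diagram $\Gamma$ is \emph{star-shaped} if each of its maximal faces contains $\one$. A \emph{star triangulation} is a triangulation of $\Gamma$ with integral vertices, refining its faces, in which $\one$ is a vertex of every maximal simplex. We denote by $B$ the set of its other vertices, and by $\Sigma$ the set of $\sigma\subset B$ such that $\sigma\cup\{\one\}$ is the vertex set of a simplex.
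\end{defn}

Let $\Gamma$ be star-shaped. By Lemma~\ref{lem:K} (ii), the facets of $\Gamma_+$ through $\one$ are compact, so $\Gamma$ is their union. The projection $\p\Gamma_+\to\RR^n/\RR\one$ is a homeomorphism. Hence $\Sigma$ defines a complete simplicial fan in $\RR^n/\RR\one$. For each maximal $\sigma\in\Sigma$, the facet containing $\sigma\cup\{\one\}$ gives a linear form $\lambda_\sigma$ with
\begin{equation}\label{eq:lambda}
\lambda_\sigma=1\text{ on }\sigma\cup\{\one\},\qquad \lambda_\sigma\ge1\text{ on }B,\qquad 0<\lambda_\sigma(e_i)<1 .
\end{equation}
In particular, each $b\in B$ has a vanishing coordinate. The function $\kappa(v):=\max_\sigma(v_1-\lambda_\sigma(v))$ on $\RR^n/\RR\one$ is convex. Its domains of linearity correspond to the facets of $\Gamma$, and $\kappa(b)=b_1-1$ for $b\in B$.

\begin{defn}
A \emph{polarization} is a vector $\omega\in\ZZ^B$ such that, for each maximal $\sigma\in\Sigma$, there is an integral linear form $m_\sigma$ with
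\[
m_\sigma(\one)=0,\qquad m_\sigma(b)=\omega_b\quad(b\in\sigma),\qquad m_\sigma(b)<\omega_b\quad(b\in B\setminus\sigma).
\]
\end{defn}

\begin{lem}
Every star-shaped diagram has a star triangulation with a polarization.
\end{lem}
\begin{proof}
Give $\one$ the height $0$, and the other vertices of $\Gamma$ general rational heights close to $1$. The induced regular triangulations of the facets form a star triangulation. The heights define a piecewise linear function $h$ on $\Sigma$, strictly convex across the walls interior to a facet. Then $h+c\kappa$ is strictly convex for $c\gg0$, and we clear denominators.
\end{proof}

Fix a star triangulation admitting a polarization. By Lemma~\ref{lem:K} (iii), for $(c_b)$ in a dense Zariski open set, the polynomials $\sum c_bx^b-x^\one$ have isolated singularities with a common monomial basis $x^{v^1}=1,x^{v^2},\dots,x^{v^\mu}$ of their local Jacobian rings. We call $\omega$ \emph{general} if the curve $c_b=q^{\omega_b}$ meets this open set. This excludes at most finitely many hyperplanes.

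Fix a general polarization and an integer $m_0$ larger than all $m_\sigma(e_i)$. Define $f=f_q$ by \eqref{eq:pair}, and set
\[
\phi_\alpha:=q^{m_0|v^\alpha|}x^{v^\alpha},\qquad F:=f_q+\sum_{\alpha=1}^\mu t_\alpha\phi_\alpha ,
\]
where $|v|:=\sum v_i$. There is $\epsilon>0$ such that $F$ is a universal unfolding of $f_q$ for $0<|q|<\epsilon$. We shall decrease $\epsilon$ finitely many times.

\subsection{The mirror orbifold}
Put $P_i:=\prod_by_b^{b_i}$ and $P:=\sum_iP_i$. Let $U\subset\CC^B$ be the set of $y$ with $\{b\mid y_b=0\}\in\Sigma$, and let
\[
G:=\{\gamma\in(\CC^*)^B\mid P_1(\gamma)=\dots=P_n(\gamma)\}.
\]
Denote this common value by $\chi(\gamma)$. Then $Y:=[U/G]$ is a projective toric orbifold of dimension $n-1$, and $X\subset Y$ is defined by $P=0$. Let $D_b$ be the class of $\{y_b=0\}$. The class of $X$ is $L=\sum_bb_iD_b$, for any $i$. We identify $\omega$ with the ample class $\sum\omega_bD_b$.

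For $\sigma\subset B$, let $Y_\sigma\subset Y$ be given by $y_b=0$ for $b\in\sigma$. It is empty unless $\sigma\in\Sigma$. An index $i$ \emph{occurs} in $\sigma$ if $b_i>0$ for some $b\in\sigma$, and $\sigma$ is \emph{full} if all indices occur in it. For $\sigma\in\Sigma$, we have $Y_\sigma\subset X$ exactly when $\sigma$ is full.

For $\gamma\in G$ put $\sigma(\gamma):=\{b\mid\gamma_b\ne1\}$. The inertia stack of $X$ is the disjoint union of the $X_\gamma:=X\cap Y_{\sigma(\gamma)}$.

\begin{thm}\label{thm:X}
\begin{enumerate}
\item $X$ is a smooth connected projective orbifold of dimension $n-2$, and $K_X$ is nef.
\item $H^*(X_\gamma)$ is spanned by the monomials in the $D_b$ and the classes $[Y_\sigma]$ with $\sigma\supset\sigma(\gamma)$ full.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:X}. If $\chi(\gamma)\ne1$, then $X_\gamma=Y_{\sigma(\gamma)}$. If $\chi(\gamma)=1$, then $dP$ is a non-zero $\gamma$-invariant covector along $X_\gamma$, so $X_\gamma$ is a smooth divisor in $Y_{\sigma(\gamma)}$. We write $\iota$ for the inclusion.

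\subsection{Filtered de Rham cohomology and primitive forms}
Fix $0<|q|<\epsilon$, and let $M=(\CC^\mu,0)$ be the base of $F$, with its product $\circ$, unit $e$ and Euler field $E$. Let $\cH^{(0)}_F$ be the filtered de Rham cohomology, or Brieskorn lattice, of $F$ \cite{SaT}. Its completion at $t=0$ is
\[
\widehat\cH:=\CC[[x,t,u]]\Big/\sum_{i=1}^n(u\p_{x_i}+\p_{x_i}F)\,\CC[[x,t,u]],
\]
where we omit the factor $dx_1\wedge\dots\wedge dx_n$. This is a free $\CC[[t,u]]$-module with basis $\phi_\alpha$. The Gau\ss--Manin connection is
\[
\nabla_\alpha=\p_{t_\alpha}+u^{-1}\phi_\alpha,\qquad \nabla_{u\p_u}=u\p_u-u^{-1}F .
\]
The higher residue pairing $K_F$ is flat and sesquilinear for $u\mapsto-u$, and $u^{-n}K_F$ is a perfect pairing with values in $\CC[[t,u]]$.

\begin{defn}[\cite{KS,SaT}]\label{def:prim}
A section $\zeta$ of $\cH_F^{(0)}$ is a \emph{primitive form} of minimal exponent $r$ if $u\nabla_e\zeta=\zeta$, $\nabla_{u\p_u+E}\zeta=r\zeta$, and $\delta\mapsto u\nabla_\delta\zeta$ is an isomorphism $\T_M[[u]]\simeq\cH_F^{(0)}$ under which
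\[
K_F=u^n\eta,\qquad \nabla_\delta=\nabla^\eta_\delta+u^{-1}\delta\circ,\qquad \nabla_{u\p_u}=u\p_u-u^{-1}E\circ{}+N
\]
for a metric $\eta$, a connection $\nabla^\eta$ and an endomorphism $N$ of $\T_M$.
\end{defn}

Then $(M,\circ,e,E,\eta)$ is a Frobenius manifold of conformal dimension $n-2r$, and $N=r+1-\nabla^\eta E$. We shall use the following convergence theorem.

\begin{thm}[Malgrange \cite{Ma}, M.~Saito {\cite[Theorem 1 and 2.1]{MS2}}]\label{thm:Mal}
Suppose that, in some basis of $\widehat\cH$, the operators $\nabla_\alpha$ and $\nabla_{u\p_u}$ have matrices $u^{-1}C_\alpha(t)$ and $u^{-1}C(t)+N$, with $N$ constant. If the restriction of this basis to $t=0$ lies in the convergent Brieskorn lattice of $f$, then the basis comes from holomorphic sections of $\cH^{(0)}_F$.
\end{thm}

The Gau\ss--Manin system of $f$ is regular, so it has a basis of generalized eigenvectors of $\nabla_{u\p_u}$. Hence the hypothesis at $t=0$ holds for any element which is killed by a non-zero polynomial in $\nabla_{u\p_u}$.

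\subsection{Gromov--Witten theory}
We refer to \cite{G1,I2} for the following facts. Let $H:=\bigoplus_\gamma H^*(X_\gamma)$, with the orbifold Poincar\'e pairing $(\ ,\ )$. Let $\Gr$ be the grading by half the Chen--Ruan degree. Its eigenvalues lie in $[0,n-2]$. We give $u$ degree one.

Specialize the Novikov monomial of a curve class $\beta$ to $q^{\omega\cdot\beta}$. Let $\F(q,\tau)$ be the genus zero potential and $*$ the quantum product at $\tau\in H$. The Euler field is $E_X=c_1+(1-\Gr)\tau$, where $c_1=\sum D_b-L$. With dual bases $h_\nu,h^\nu$ of $H$, put
\[
S(\tau,u)a:=a+\sum_{\beta,m,\nu}\frac{q^{\omega\cdot\beta}}{m!}\Big\langle a,\tau,\dots,\tau,\frac{h_\nu}{u-\psi}\Big\rangle_{0,m+2,\beta}h^\nu
\]
and $\G:=u\p_u+\Gr-u^{-1}c_1$. Then $S(\tau,-u)$ is the adjoint of $S(\tau,u)^{-1}$, we have $S(\tau,u)1=1+\tau/u+O(u^{-2})$, and
\begin{equation}\label{eq:S}
u\,\p_aS=S\circ(a*),\qquad \G\circ S=S\circ(u\p_u+\Gr-u^{-1}E_X*).
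\end{equation}
By the dimension formula, a term of $Sa$ with homogeneous insertions $a,\tau_1,\dots,\tau_m$ has degree
\begin{equation}\label{eq:dim}
\deg a+\sum_j(\deg\tau_j-1)+K_X\cdot\beta .
\end{equation}

Let $s$ be a finite set of variables. We say that $I\in H[u^{\pm1}][[q,s]]$ \emph{lies on the cone} if $I=S(\tau,u)V$, where $\tau\in H[[q,s]]$ and $V\in H[u][[q,s]]$ reduce to $0$ and $1$ at $q=s=0$. For $I$ reducing to $1$, this says that $-uI(-u)$ is a point of Givental's Lagrangian cone.

\section{Proof of Theorem~\ref{thm:X}}\label{sec:X}

For $b\in\sigma$, call an index $i$ \emph{private} to $b$ if $b_i=1$ and $i$ does not occur in $\sigma\setminus\{b\}$. The next lemma converts the isolatedness of the singularity into the smoothness of its mirror.

\begin{lem}\label{lem:private}
If $\sigma\in\Sigma$ is full, then some $b\in\sigma$ has exactly one private index.
\end{lem}
\begin{proof}
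The barycenter of $\sigma$ projects to the boundary of the image of $\Gamma$ in $\RR^n/\RR\one$. So the barycenter, and hence $\sigma$, lies in a non-compact facet of $\Gamma_+$. Since $\sigma$ is full, this facet is not in a coordinate hyperplane. Thus there is a form $w$ with non-negative coefficients such that $w=1$ on $\sigma$, $w\ge1$ on $\Gamma_+$, and $J:=\{i\mid w_i=0\}$ is not empty. Let $\lambda$ be the form \eqref{eq:lambda} of a maximal cone containing $\sigma$.

Put $K:=\{k\mid w_k\ge1\}$. Lemma~\ref{lem:K} (i) gives $|K|\ge|J|$. For $k\in K$ the set $\sigma_k:=\{b\in\sigma\mid b_k>0\}$ is not empty. From $w|_\sigma=1$ we get $w_k=1$ and $\sigma_k\subset\NN^J+e_k$. In particular the $\sigma_k$ are disjoint.

Assume that the lemma fails. Let $K_1$ be the set of $k\in K$ for which $\sigma_k$ has a single element $b^k$. The index $k$ is private to $b^k$, so $b^k$ has a second private index $j(k)\in J$. The map $j$ is injective. Put $K_2:=K\setminus K_1$ and $J_2:=J\setminus j(K_1)$, so that $|J_2|\le|K_2|$.

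If $K_2$ is empty, so is $J_2$, and $b^k=e_k+e_{j(k)}$ for $k\in K$. As $n\ge3$, this contradicts $\lambda(b^k)=\lambda(\one)$.

If $K_2$ is not empty, then $\bigcup_{k\in K_2}\sigma_k$ consists of at least $2|K_2|$ linearly independent vectors of $\RR^{J_2\cup K_2}$. They therefore form a basis of this space. The forms $\lambda$ and $w$ agree on this basis, so $\lambda_k=w_k=1$ for $k\in K_2$. This contradicts \eqref{eq:lambda}.
\end{proof}

We prove (i). Let $y\in U$ satisfy $P(y)=0$, and put $\sigma:=\{b\mid y_b=0\}$. If $\sigma$ is full, take $b$ as in Lemma~\ref{lem:private}. Exactly one of the monomials $\p P_i/\p y_b$ is non-zero at $y$, so $dP(y)\ne0$. If $\sigma$ is not full, then $P_i(y)\ne0$ for some $i$. Choose rational numbers with $\sum c_bb=e_i+c\one$. Then $\sum c_by_b\,\p P/\p y_b=P_i+cP$ is non-zero at $y$. Hence $X$ is smooth.

Let $O_\sigma$ be the open torus orbit in the coarse space of $Y_\sigma$. If $\sigma$ is full, then $X\cap O_\sigma=O_\sigma$. Otherwise let $i_0,\dots,i_p$ be the indices not occurring in $\sigma$. The characters $P_{i_j}/P_{i_0}$ with $j\geq 1$ are part of a basis of the character lattice of $O_\sigma$, and $X\cap O_\sigma$ is given by $1+\sum_{j\ge1}P_{i_j}/P_{i_0}=0$. So each non-empty stratum $X\cap O_\sigma$ is the complement of an affine hyperplane arrangement.

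A full set has at least two elements, so only the stratum with $\sigma=\emptyset$ has dimension $n-2$. Thus $X$ is connected. The class $K_Y+L=\sum(b_1-1)D_b$ has the convex support function $\kappa$, so $K_X$ is nef.

For (ii) we use a weight argument, as in \cite{To}. The group $H^j$ of an arrangement complement is pure of weight $2j$. By duality, the lowest weight part $W_{-j}H_j^{BM}$ of its Borel--Moore homology vanishes except for the fundamental class. Taking $W_{-j}$ is exact. By the localization sequence and induction, $W_{-j}H_j$ of a closed union of strata is therefore spanned by closures of strata. Since $X_\gamma$ is smooth and proper, its homology is pure, and is spanned by the closures of the $X\cap O_\sigma$ with $\sigma\supset\sigma(\gamma)$.

For full $\sigma$ this closure is $Y_\sigma$. For other $\sigma$, the divisor of $P$ on $Y_\sigma$ has class $\prod_{b\in\sigma\setminus\sigma(\gamma)}D_b$ in $X_\gamma$. Its components are the closure of $X\cap O_\sigma$ and the $Y_{\sigma\cup\{b\}}$ with $\sigma\cup\{b\}$ full. This proves (ii).\qed

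\section{Hypergeometric periods}

In this section we construct a map from the Brieskorn lattice of $f$ to $H((u))$. We first treat $q$ as a formal variable, and put $\KK:=\CC((q))$.

\subsection{Definition of the period map}
For $a\in\QQ$ and a divisor class $D$, set
\[
\langle D\rangle_a:=\prod_{0<c\le a}(D+cu)\Big/\prod_{a<c<0}(D+cu),
\]
where $c$ runs over $a+\ZZ$. This is an invertible Laurent polynomial in $u$. The ratio $\langle D\rangle_a/\langle D\rangle_{a-1}$ equals $D+au$ if $a\ne0$, and $1$ if $a=0$.

Consider the pairs $(k,\ell)\in\QQ^B\times\QQ$ such that
\[
v(k,\ell):=\ell\,\one-\sum_bk_bb\in\ZZ^n .
\]
Put $\gamma:=(e^{-2\pi\sqrt{-1}k_b})_b\in G$ and $\sigma(k):=\{b\mid k_b\notin\NN\}$. Then $\sigma(k)\supset\sigma(\gamma)$ and $\chi(\gamma)=e^{-2\pi\sqrt{-1}\ell}$. Call $(k,\ell)$ \emph{admissible} if $\ell\in\NN$ or $\sigma(k)$ is full. If an index $i$ does not occur in $\sigma(k)$, then $\ell\in v(k,\ell)_i+\NN$. So every pair with $v(k,\ell)\in\NN^n$ is admissible.

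\begin{defn}
For an admissible pair, define $c_{k,\ell}\in H^*(X_\gamma)$ and $I_{k,\ell}\in H[u^{\pm1}]$ by
\[
c_{k,\ell}:=\begin{cases}\iota^*[Y_{\sigma(k)}]&\text{if }\ell\in\NN,\\ [Y_{\sigma(k)}]&\text{if }\ell\notin\NN,\end{cases}
\qquad I_{k,\ell}:=\frac{\langle L\rangle_\ell}{\prod_b\langle D_b\rangle_{k_b}}\,c_{k,\ell}.
\]
In the first case $Y_{\sigma(k)}$ is regarded as a cycle on $Y_{\sigma(\gamma)}$, and in the second as a cycle on $X_\gamma$. For $v\in\NN^n$, set
\[
\Phi(x^v):=\sum_{v(k,\ell)=v}q^{\omega\cdot k}I_{k,\ell}.
\]
\end{defn}

The age of $\gamma$ on $X$ is $\sum_b\{-k_b\}-\{-\ell\}$, where braces denote fractional parts. The degree of $\langle D\rangle_a$ is $a+1$ if $a$ is a negative integer, and $a+\{-a\}$ otherwise. The codimension of $c_{k,\ell}$ is the number of negative integers among the $k_b$, less one if $\ell$ is a negative integer. Hence $I_{k,\ell}$ is homogeneous, with
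\begin{equation}\label{eq:deg}
\deg I_{k,\ell}=\ell-\sum_bk_b .
\end{equation}

Let $R\subset\KK$ be the ring of Laurent series which converge for $0<|q|<\epsilon$.

\begin{lem}\label{lem:conv}
For small $\epsilon$ and all $v\in\NN^n$, we have
\[
q^{m_0|v|}\Phi(x^v)\in H[u^{\pm1}][[q]],\qquad \Phi(x^v)\in H\otimes R((u)).
\]
All terms of $\Phi(x^v)$ have non-negative degree, and the order of $\Phi(x^v)$ in $u$ tends to infinity with $|v|$.
\end{lem}
\begin{proof}
For a non-zero term, $\sigma(k)$ lies in a maximal $\sigma\in\Sigma$. Applying $m_\sigma$ and $\lambda_\sigma$ to $v=v(k,\ell)$, we find
\begin{align}
\omega\cdot k+m_0|v|&=\sum_{b\notin\sigma}k_b\big(\omega_b-m_\sigma(b)\big)+\sum_iv_i\big(m_0-m_\sigma(e_i)\big),\label{eq:qorder}\\
\ell-\sum_bk_b&=\lambda_\sigma(v)+\sum_{b\notin\sigma}k_b\big(\lambda_\sigma(b)-1\big)\ \ge\ \lambda_\sigma(v).\notag
\end{align}
The non-negative integers $k_b$ $(b\notin\sigma)$ and $v_i$ determine $(k,\ell)$ linearly, and their coefficients in \eqref{eq:qorder} are positive integers. This proves everything except convergence.

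Put $\rho:=1+|\ell|+\sum|k_b|$. Below, $C$ denotes constants independent of $(k,\ell)$ and $v$. The denominators of $k_b$ and $\ell$ are bounded, so Stirling's formula gives
\[
\big\|I_{k,\ell}|_{u=1}\big\|\le C^{\rho}\,|\ell|^{\ell}\prod_b|k_b|^{-k_b}\le C^{\rho}\rho^{\,\ell-\sum k_b}.
\]
The second step uses that $a\log|a|$ is bounded on $[-1,1]$. For the terms which contribute to a fixed power of $u$, the exponent $\ell-\sum k_b$ is bounded by \eqref{eq:deg}. Finally $\rho\le C(1+\omega\cdot k+m_0|v|)$ by \eqref{eq:qorder}. So the radius of convergence has a positive lower bound, independent of $v$ and of the power of $u$.
\end{proof}

Thus, for each $0<|q|<\epsilon$, the map $\Phi$ extends to a continuous $\CC[[u]]$-linear map $\CC[[x,u]]\to H((u))$.

\subsection{Differential equations}
Let $\varepsilon_b$ be the standard basis of $\QQ^B$. If $(k,\ell)$ is admissible, so are $(k-\varepsilon_b,\ell)$ and $(k,\ell+1)$, and
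\begin{equation}\label{eq:rec}
I_{k-\varepsilon_b,\ell}=(D_b+k_bu)I_{k,\ell},\qquad I_{k,\ell+1}=(L+(\ell+1)u)I_{k,\ell}.
\end{equation}
Indeed, for $k_b\ne0$ and for $\ell\ne-1$ respectively, only the hypergeometric factor changes. For $k_b=0$, use $[Y_{\sigma\cup\{b\}}]=D_b[Y_\sigma]$. For $\ell=-1$, use that $\iota^*\iota_*$ is multiplication by $L$.

\begin{prop}\label{prop:eq}
For every $\phi\in\CC[[x,u]]$ and every $i$,
\[
\Phi(u\p_{x_i}\phi+\phi\,\p_{x_i}f)=0,\qquad \Phi\big((u\p_u-u^{-1}f)\phi\big)=(\G+1)\Phi(\phi).
\]
\end{prop}
\begin{proof}
We may take $\phi=x^v$. The first expression is the sum, over the pairs with $v(k,\ell)=v-e_i$, of $q^{\omega\cdot k}$ times
\begin{equation}\label{eq:term}
uv_iI_{k,\ell}+\sum_bb_iI_{k-\varepsilon_b,\ell}-I_{k,\ell+1},
\end{equation}
where terms with coefficient zero are omitted. If $(k,\ell)$ is admissible, then \eqref{eq:term} vanishes by \eqref{eq:rec}, because $\sum b_iD_b=L$ and $v_i+\sum b_ik_b=\ell+1$.

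Suppose that $(k,\ell)$ is not admissible, and put $\sigma:=\sigma(k)$. Then $i$ is the only index not occurring in $\sigma$. Moreover $v_i=0$, $\ell=-1$, and $k_b=0$ whenever $b_i>0$. All terms of \eqref{eq:term} now have the same hypergeometric factor, and we must show
\[
\sum_bb_i[Y_{\sigma\cup\{b\}}]=\iota^*[Y_\sigma]\quad\text{in }H^*(X_\gamma).
\]
This holds because $P$ restricts to the monomial $P_i$ on $Y_\sigma$.

For the second equation, \eqref{eq:rec} gives
\[
\Phi(fx^v)=\sum_{v(k,\ell)=v}q^{\omega\cdot k}\Big(c_1-u\big(\ell-\sum_bk_b+1\big)\Big)I_{k,\ell}.
\]
By \eqref{eq:deg}, this equals $-u(\G+1)\Phi(x^v)$.
\end{proof}

\subsection{Surjectivity}
\begin{prop}\label{prop:span}
The elements $\Phi(x^v)$, $v\in\NN^n$, span $H\otimes\KK((u))$ over $\KK((u))$.
\end{prop}
\begin{proof}
Let $\theta$ be a $\KK((u))$-linear functional which kills them all. Fix $v\in\NN^n$. For $m\in\NN^B$, the recursion \eqref{eq:rec} gives
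\[
q^{\omega\cdot m}\Phi\big(x^{v+\sum m_bb}\big)=\sum_{v(k,\ell)=v}q^{\omega\cdot k}\prod_b\prod_{j=0}^{m_b-1}\big(D_b+(k_b-j)u\big)\,I_{k,\ell}.
\]
Falling factorials span the polynomials. So for every polynomial $p$ on $\CC^B$,
\[
\sum_{v(k,\ell)=v}q^{\omega\cdot k}\,\theta\big(p(k+D/u)\,I_{k,\ell}\big)=0,\qquad D:=(D_b)_{b\in B}.
\]
Each argument of $\theta$ has non-negative degree, and hence a pole of order at most $n-2$ in $u$. By \eqref{eq:qorder}, the $k$ which can contribute to a given monomial in $q$ and $u$ therefore lie in a finite set independent of $p$. We may prescribe the jets of $p$ on a finite set arbitrarily, and the $D_b$ are nilpotent. It follows that $\theta$ kills $\CC[D]\,I_{k,\ell}$, and hence $\CC[D]\,c_{k,\ell}$, whenever $v(k,\ell)\in\NN^n$.

Let $X_\gamma\ne\emptyset$. Choose $k^0\in[0,1)^B$ corresponding to $\gamma$, and $\ell^0$ with $v(k^0,\ell^0)\in\ZZ^n$. For large $\ell\in\ell^0+\ZZ$, we have $v(k^0,\ell)\in\NN^n$, and $c_{k^0,\ell}$ is the unit of $H^*(X_\gamma)$.

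Next let $\sigma\supset\sigma(\gamma)$ be full. Choose a negative $\ell\in\ell^0+\ZZ$ and put $k:=k^0-j\sum_{b\in\sigma}\varepsilon_b$. Since $\sigma$ is full, $v(k,\ell)\in\NN^n$ for large integers $j$, and then $c_{k,\ell}=[Y_\sigma]$. Theorem~\ref{thm:X} (ii) now shows that $\theta=0$.
\end{proof}

\section{Mirror Symmetry}

\subsection{Mirror isomorphism}
\begin{thm}\label{thm:main}
Let $\Gamma$ be a star-shaped Newton diagram of an isolated singularity in $n\ge3$ variables. Choose a star triangulation with a general polarization $\omega$, and define $f_q$ and $X$ by \eqref{eq:pair}.
\begin{enumerate}
\item The genus zero potential of $X$ converges near the large radius limit. It thus defines a Frobenius manifold $M_X$, which is an open subset of $H$.
\item There are $\epsilon>0$ and a holomorphic map $\tau_0:\{|q|<\epsilon\}\to H$ with $\tau_0(0)=0$ and the following property. For $0<|q|<\epsilon$, the universal unfolding of $f_q$ has a primitive form $\zeta$ of minimal exponent one whose Frobenius manifold is isomorphic to the germ of $M_X$ at $\omega\log q+\tau_0(q)$.
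\end{enumerate}
In particular, the Milnor number of $f_q$ equals $\dim H$.
\end{thm}

\begin{cor}\label{cor:genus}
The quantum cohomology of $X$ is generically semisimple. At semisimple points, the isomorphism identifies the total ancestor potential of $X$ with Givental's total ancestor potential of $(f_q,\zeta)$.
\end{cor}
\begin{proof}
A general member of a universal unfolding is a Morse function, which gives semisimplicity. The Gromov--Witten theory of $X$ is a homogeneous cohomological field theory with flat unit. By Teleman's theorem \cite{Te} it is given by Givental's formula, which depends only on the Frobenius manifold; see also \cite{CI,IMRS}.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}. Using the exponential operator of \cite{LLS,MS2}, put
\[
\Phi_t(\phi):=\Phi\big(e^{(F-f)/u}\phi\big).
\]
By Proposition~\ref{prop:eq}, for $0<|q|<\epsilon$ this is a $\CC[[t,u]]$-linear map $\widehat\cH\to H((u))[[t]]$ with
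\begin{equation}\label{eq:flat}
\Phi_t\circ\nabla_\alpha=\p_{t_\alpha}\circ\Phi_t,\qquad \Phi_t\circ\nabla_{u\p_u}=(\G+1)\circ\Phi_t .
\end{equation}

\subsection{The Lagrangian cone}
In this subsection $q$ is formal.

\begin{lem}\label{lem:cone}
The series $\Phi_t(1)\in H[u^{\pm1}][[q,t]]$ lies on the cone.
\end{lem}
\begin{proof}
We recall Wang's theorem \cite[Theorem 1.1]{W} in the case of a hypersurface. Let a proper toric Deligne--Mumford stack be given as a GIT quotient of a vector space by a torus. Consider an irreducible semi-invariant hypersurface, of class $L$, which is smooth on the semistable locus. Let $D_j$ be the coordinate divisors. For a rational cocharacter $\beta$, let $\beta_j$ and $\beta_L$ be its weights on the coordinates and on the equation. Then the series
\[
\sum_\beta Q^\beta\frac{\langle L\rangle_{\beta_L}}{\prod_j\langle D_j\rangle_{\beta_j}}\,c_\beta
\]
lies on the cone of the hypersurface. Here $c_\beta$ belongs to the sector of $e^{-2\pi\sqrt{-1}\beta}$. It is the class of the locus where the coordinates with $\beta_j\notin\NN$ vanish, followed by the Gysin map of the equation when $\beta_L\in\NN$.

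Add coordinates $\xi_1,\dots,\xi_n$ to the $y_b$. Let $(\gamma,z)\in(\CC^*)^B\times\CC^*$ act on $y_b$ by $\gamma_b$ and on $\xi_i$ by $z/P_i(\gamma)$. Take the stability character of the monomial $\prod y_b^{\omega_b}\prod\xi_i^{m_0}$. By the choice of $\omega$ and $m_0$, the stable and semistable loci both equal $U\times(\CC^*)^n$. The polynomial $\sum\xi_iP_i$ is irreducible, because the $P_i$ have no common factor. The torus acts transitively on $(\CC^*)^n$ with stabilizer $G$, so this polynomial defines $X$, which is smooth by Theorem~\ref{thm:X}.

The cocharacter $(k,\ell)$ has weight $v(k,\ell)_i$ on $\xi_i$ and weight $\ell$ on the equation. The line bundles of the $\xi_i$ are trivial on $X$, so curves in $X$ have $v(k,\ell)=0$. By \eqref{eq:qorder} we may substitute $Q^{(k,\ell)}=q^{\omega\cdot k+m_0|v|}s^v$, where $v=v(k,\ell)$. We conclude that
\[
I(s):=\sum_{v\in\NN^n}\frac{q^{m_0|v|}s^v}{v!\,u^{|v|}}\Phi(x^v)=\Phi\big(e^{q^{m_0}\sum s_ix_i/u}\big)
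\]
lies on the cone.

The operator $\exp(t\,(u\p_s)^v/u)$, with a new variable $t$, preserves the property of lying on the cone (cf.\ \cite{I1,G2}). To see this, put $\delta_i:=u\p_{s_i}+(\p_{s_i}\tau)*$. By \eqref{eq:S}, the equation $u\p_t(SV)=(u\p_s)^v(SV)$ reads
\[
u\p_tV+(\p_t\tau)*V=\delta^vV .
\]
Since $V|_{u=0}$ is invertible for $*$, the constant term in $u$ determines $\p_t\tau$, and the remaining terms determine $\p_tV$. So the equation can be solved order by order in $t$.

Applying these operators for $v=v^1,\dots,v^\mu$ to $I(s)$ and setting $s=0$ gives $\Phi_t(1)$.
\end{proof}

Write $\Phi_t(1)=S(\tau,u)V$ and $\tau_0(q):=\tau|_{t=0}$. Differentiation gives
\begin{equation}\label{eq:Birk}
\Phi_t(\phi_\alpha)=S(\tau,u)V_\alpha,\qquad V_\alpha:=u\p_{t_\alpha}V+(\p_{t_\alpha}\tau)*V .
\end{equation}

\begin{lem}\label{lem:pole}
The matrix $S(\tau,u)$ has entries in $\CC[[q]][u^{-1}][[t]]$.
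\end{lem}
\begin{proof}
We claim that all terms of $\tau_0$ have degree at least one, and all terms of $V|_{t=0}$ have degree at least zero. Assume this below order $q^j$. The coefficient of $q^j$ in $\Phi(1)=S(\tau_0,u)V|_{t=0}$ is $\tau_{0,j}/u+V_j$ plus terms built from earlier coefficients. These terms have non-negative degree by \eqref{eq:dim}, since $K_X$ is nef. So does $\Phi(1)$, by Lemma~\ref{lem:conv}. As $\tau_{0,j}/u$ and $V_j$ involve different powers of $u$, the claim follows.

By \eqref{eq:dim}, the part of $S(\tau,u)$ of order $j$ in $t$ now lowers degrees by at most $j$. Its pole in $u$ therefore has order at most $j+n-2$.
\end{proof}

\subsection{Higher residue pairing}
We compare the pairings through a rigidity property, in the spirit of \cite[2.7]{MS1}. Fix $0<|q|<\epsilon$.

\begin{lem}\label{lem:rigid}
A $\CC[[t,u]]$-linear endomorphism $T$ of $\widehat\cH$ which commutes with $\nabla$ is a constant scalar.
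\end{lem}
\begin{proof}
The critical space of a universal unfolding is smooth, so the ring $\cO:=\widehat\cH/u\widehat\cH=\CC[[x,t]]/(\p_xF)$ is a domain. Modulo $u$, the operator $u\nabla_\alpha$ is multiplication by $\phi_\alpha$. Hence any endomorphism which commutes with the $\nabla_\alpha$ reduces to multiplication by an element of $\cO$.

The traces of the powers of $T$ are constant by flatness. So the reduction of $T$ is algebraic over $\CC$, and is therefore a constant $c$. Suppose that $T-c=u^mT'$ with $m\ge1$ and $T'\not\equiv0$ modulo $u$. For $j\geq1$, the trace of $(T-c)^j$ is constant and divisible by $u$, hence zero. Thus $T'$ is nilpotent. Its reduction is then a non-zero nilpotent element of $\cO$, which is impossible.
\end{proof}

\begin{prop}\label{prop:pair}
For small $\epsilon$ and $0<|q|<\epsilon$, there is $c(q)\in\CC^*$ such that
\begin{equation}\label{eq:pairing}
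u^n\big(\Phi_t(\phi)(u),\,\Phi_t(\phi')(-u)\big)=c(q)\,K_F(\phi,\phi')\qquad(\phi,\phi'\in\widehat\cH).
\end{equation}
Moreover $\mu=\dim H$, and $\det(V_1,\dots,V_\mu)|_{t=u=0}$ is a non-zero series in $q$.
\end{prop}
\begin{proof}
By \eqref{eq:Birk} and the unitarity of $S$, the left hand side on $\phi_\alpha,\phi_{\alpha'}$ equals $u^n(V_\alpha(u),V_{\alpha'}(-u))$ as a formal series. So it takes values in $u^n\CC[[t,u]]$. It is flat by \eqref{eq:flat}, because $c_1$ is self-adjoint and the adjoint of $\Gr$ is $n-2-\Gr$. It therefore equals $K_F(T\phi,\phi')$ for a flat endomorphism $T$, and Lemma~\ref{lem:rigid} gives \eqref{eq:pairing} with $c(q)\in\CC$.

By Proposition~\ref{prop:span}, some $\dim H$ of the vectors $\Phi(x^v)$ have a non-zero determinant in $R((u))$. After decreasing $\epsilon$, it remains non-zero at each $q$. So $\Phi:\widehat\cH|_{t=0}[u^{-1}]\to H((u))$ is surjective, and consequently $c(q)\neq0$. Since $u^{-n}K_F$ is perfect, $\Phi$ is also injective, and the matrix $(V_\alpha,V_{\alpha'})|_{t=u=0}$ has non-zero determinant.
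\end{proof}

\subsection{Specialization of $q$}
\begin{lem}\label{lem:spec}
For small $\epsilon$, the coefficients of $S(\tau,u)$, $V_\alpha$ and $\tau$, as series in $t$ and $u$, belong to $R$. The matrices $\mathbf V:=(V_1,\dots,V_\mu)$ and $\p\tau/\p t$ are invertible over $R[[t,u]]$.
\end{lem}
\begin{proof}
Let $\mathbf\Phi$ be the matrix with columns $\Phi_t(\phi_\alpha)$. Its entries lie in $R((u))[[t]]$. By Lemma~\ref{lem:pole}, the identity $\mathbf\Phi=S\mathbf V$ holds over $\KK((u))[[t]]$. Denote restriction to $t=0$ by a subscript $0$. By Proposition~\ref{prop:pair}, $\mathbf V_0$ is invertible over $\KK[[u]]$.

By unitarity, $Z=S_0^{-1}$ is a polynomial in $u^{-1}$ of degree at most $n-2$. It has constant term $1$, and $Z\mathbf\Phi_0$ has no pole. These properties characterize $Z$. Indeed, they imply that $ZS_0=Z\mathbf\Phi_0\mathbf V_0^{-1}$ has no pole, and so equals $1$. Thus the coefficients of $Z$ are the unique solution over $\KK$ of a finite linear system defined over $R$.

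By Cramer's rule, after decreasing $\epsilon$, the matrices $S_0^{\pm1}$ and then $\mathbf V_0^{\pm1}$ have coefficients in $R$. In the factorization
\[
S_0^{-1}\mathbf\Phi\mathbf V_0^{-1}=(S_0^{-1}S)(\mathbf V\mathbf V_0^{-1}),
\]
both factors equal $1$ at $t=0$. They are determined order by order in $t$, using only ring operations and the separation of negative from non-negative powers of $u$. Hence they have coefficients in $R$. So does $\tau$, which is the coefficient of $u^{-1}$ in $S1$.

Finally $V_\alpha=(\p_{t_\alpha}\tau)*V$ at $u=0$, so $\det(\p\tau/\p t)|_{t=0}\ne0$. This is a unit of $R$ after decreasing $\epsilon$ once more.
\end{proof}

By \eqref{eq:S}, the operators $(\p_{t_\alpha}\tau)*$ also have coefficients in $R$. Since $t\mapsto\tau-\tau_0$ is an invertible formal change of coordinates over $R$, the power series
\begin{equation}\label{eq:am}
\tau_0(q)\qquad\text{and}\qquad a_m(q):=(\p_\tau^m\F)(q,\tau_0(q))\quad(|m|\ge3)
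\end{equation}
converge for $|q|<\epsilon$. So for each $q$ we have a formal Frobenius manifold with potential $\F_q(\tau'):=\sum_{|m|\geq 3} a_m(q)\tau'^m/m!$, where $\tau'=\tau-\tau_0(q)$.

\subsection{The primitive form}
Fix $0<|q|<\epsilon$. By Lemma~\ref{lem:spec},
\[
\Theta:=S^{-1}\Phi_t:\widehat\cH\longrightarrow H[[t,u]]
\]
is an isomorphism. By \eqref{eq:S} and \eqref{eq:flat}, it transforms $\nabla_\alpha$ and $\nabla_{u\p_u}$ into
\begin{equation}\label{eq:qconn}
\p_{t_\alpha}+u^{-1}(\p_{t_\alpha}\tau)*\qquad\text{and}\qquad u\p_u-u^{-1}E_X*{}+\Gr+1 .
\end{equation}
For $a\in H$, the image of $\Theta^{-1}(a)|_{t=0}$ under $\Phi$ is $S_0a\in H[u^{-1}]$. The operator $\G$ preserves the finite dimensional homogeneous pieces of $H[u^{\pm1}]$. Hence $\Theta^{-1}(a)|_{t=0}$ is killed by a non-zero polynomial in $\nabla_{u\p_u}$. By Theorem~\ref{thm:Mal}, the sections $\Theta^{-1}(a)$ are holomorphic. So are the connection matrices \eqref{eq:qconn}, and therefore $\tau(t)$ and $\F_q$ converge.

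Define
\[
\zeta:=\sqrt{c(q)}\;\Theta^{-1}(1).
\]
Then $u\nabla_\delta\zeta=\sqrt{c(q)}\,\Theta^{-1}(d\tau(\delta))$ for $\delta\in\T_M$. Modulo $u$, the operators $u\nabla_\delta$ and $-u\nabla_{u\p_u}$ are the multiplications by $\delta F$ and $F$. Comparing with \eqref{eq:qconn}, we see that $d\tau$ carries $\circ$, $e$, $E$ to $*$, $1$, $E_X$. It follows that $u\nabla_e\zeta=\zeta$ and $\nabla_{u\p_u+E}\zeta=\zeta$. By \eqref{eq:pairing},
\[
K_F(u\nabla_\delta\zeta,u\nabla_{\delta'}\zeta)=u^n\big(d\tau(\delta),d\tau(\delta')\big).
\]
The remaining conditions of Definition~\ref{def:prim} are \eqref{eq:qconn}. Thus $\zeta$ is a primitive form of minimal exponent one, and $\tau-\tau_0(q)$ is an isomorphism from its Frobenius manifold to the one with potential $\F_q$.

\subsection{Convergence at the large radius limit}
It remains to show that the $\F_q$ are expansions of one convergent potential. By the divisor equation, the functions \eqref{eq:am} satisfy
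\[
q\frac{da_m}{dq}=\sum_\nu\Big(\omega+q\frac{d\tau_0}{dq}\Big)^{\nu}a_{m+\nu},
\]
where the superscript denotes a coordinate on $H$, and $m+\nu$ is $m$ with its $\nu$-th entry raised by one. Near a point $q_0\ne0$, the functions
\[
(\p^m\F_{q_0})\big(\omega\log(q/q_0)+\tau_0(q)-\tau_0(q_0)\big)
\]
satisfy the same equations and take the same values at $q_0$. They therefore have the same Taylor series as the $a_m$, and are equal to them.

Cauchy's estimate now gives $|a_m(q)|\le m!\,C^{|m|}$ locally uniformly for $q\neq0$. This bound holds on the circle $|q|=\epsilon/2$ by compactness, and inside it by the maximum principle. Hence $\F(q,\tau_0(q)+\tau')$, and so $\F(q,\tau)$, converges near the origin.

To separate the curve classes, write $\tau=\tau_2+\tau''$, with $\tau_2\in H^2(X)$ and $\tau''$ in the natural complement. For $d>0$, the coefficient of $q^d\tau''^m$ in $\F$ is a Laurent polynomial in $e^{\tau_2}$. It has degree $O(d)$, since $\omega$ is ample, and it is bounded by $C^{d+|m|}$ on a fixed polydisc. Its coefficients therefore satisfy the same bound with a larger $C$. This proves (i). By the divisor equation, $\F_q$ is the potential of $M_X$ at $\omega\log q+\tau_0(q)$, up to terms of degree at most two. This proves (ii), and completes the proof of Theorem~\ref{thm:main}.\qed

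\section{Calabi--Yau weights and cusp singularities}

\begin{cor}\label{cor:CY}
Let $\lambda_1,\dots,\lambda_n$ be positive rational weights with sum one, for which some polynomial of weighted degree one has an isolated singularity. Then Theorem~\ref{thm:main} applies to the diagram of a general polynomial of degree one. The polynomials $f_q$ are weighted homogeneous, and $K_X$ is numerically trivial.
\end{cor}
\begin{proof}
The diagram is the convex hull of all exponents of degree one, so it has a single maximal face, which contains $\one$. The function $\kappa$ is linear.
\end{proof}

For $n=4$ this covers all $95$ weight systems of simple $K3$ singularities.

A polynomial $g=\sum_{b\in B}x^b$ is \emph{invertible} if $B$ is a basis of $\RR^n$ and both $g$ and its transpose $g^T:=\sum_i\prod_by_b^{b_i}$ have positive weights and isolated singularities. Let $G$ be the group of diagonal matrices which multiply $g^T$ by a scalar.

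\begin{cor}\label{cor:inv}
Let $g$ be an invertible polynomial in $n\ge3$ variables whose weights have sum at most one. For small $q\ne0$, the singularity $g-q^{-1}x_1\cdots x_n$ has a primitive form of minimal exponent one whose Frobenius manifold is a germ of that of
\[
X=\big[(\{g^T=0\}\setminus\{0\})/G\big].
\]
In particular this holds for $f_A$ whenever $\chi_A\le0$.
\end{cor}
\begin{proof}
Let $b^*$ be the dual basis of $B$, so that $\lambda:=\sum b^*$ gives the weights of $g$. The numbers $p_b:=b^*(\one)>0$ are the weights of $g^T$. For $b\in B$, consider the forms $\lambda+sb^*$ with $0\le s\le(1-\lambda(\one))/p_b$. They are at least one on $B$ and at most one at $\one$. By Lemma~\ref{lem:K} (ii) for $g$ and continuity in $s$, their coefficients stay positive.

Taking the largest $s$, we see that the simplex with vertices $(B\setminus\{b\})\cup\{\one\}$ lies in a compact face of the Newton polyhedron of $g-cx^\one$. These $n$ simplices meet every ray of the cone spanned by $B$, so they form the whole diagram. For small $c\neq 0$, the polynomial $g-cx^\one$ has an isolated singularity. We thus have a star triangulation of a star-shaped diagram, with $U=\CC^n\setminus\{0\}$ and $P=g^T$.

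The polarizations are the sufficiently divisible $\omega$ with $d:=\sum p_b\omega_b>0$. Rescaling the $x_i$ turns $f_q$ into $g-q^{-d}x^\one$, and Theorem~\ref{thm:main} applies.
\end{proof}

For $f_A$, the map $y\mapsto(y_1^{a_1}:\dots:y_n^{a_n})$ exhibits $X$ as the root stack of $\PP^{n-2}$ along $n$ general hyperplanes. This is a Geigle--Lenzing projective space in the sense of \cite{HIMO}. For $n=3$ it is $\PP^1_A$. As recalled in \cite{ST}, a cusp singularity in three variables has only one primitive form with these exponents up to a scalar, so we recover the mirror theorem of that paper.

\section{A log canonical singularity without a mirror orbifold}

\begin{thm}\label{thm:counter}
The polynomial
\[
g:=x_1x_2x_3x_4+x_1^8+x_1^3(x_2^2+x_3^2+x_4^2)+x_2^5+x_3^5+x_4^5
\]
has a Newton non-degenerate isolated singularity, and $\one$ is a vertex of its diagram. For no primitive form is its Frobenius manifold locally isomorphic to the even quantum cohomology of a smooth projective orbifold.
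\end{thm}
\begin{proof}
The diagram has six facets. Their linear forms are $\frac1{16}(2,5,5,5)$, $\frac17(1,2,2,2)$ and the four permutations of $\frac15(2,1,1,1)$. The first facet is the simplex with vertices $8e_1$ and $3e_1+2e_j$ $(j=2,3,4)$. The other five are pyramids with apex $\one$.

The only faces which are not simplices are three quadrilaterals and the pyramids over them. A quadrilateral has face polynomial $x_1^3(x_i^2+x_j^2)+x_i^5+x_j^5$. A critical point in the torus would satisfy $x_i^2+x_j^2=x_i^5+x_j^5=0$, which is impossible. On the pyramid, the remaining variable appears in a single monomial. So $g$ is non-degenerate. It contains a power of each variable, so its singularity is isolated \cite{Ko}.

By Varchenko's formula \cite{V}, the zeta function of the monodromy is
\[
\prod_{J}\prod_\delta\big(1-z^{m(\delta)}\big)^{(-1)^{|J|-1}\mathrm{Vol}(\delta)} .
\]
Here $J$ runs over the non-empty sets of indices and $\delta$ over the compact faces of dimension $|J|-1$ in $\RR^J$. The number $m(\delta)$ is the lattice distance from the origin, and $\mathrm{Vol}$ is the normalized volume.

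If $8e_1\notin\delta$, then $m(\delta)$ divides $5$ or $7$. The vertex $8e_1$ contributes $1-z^8$. For $j=1,2,3$ there are $\binom3j$ faces of dimension $j$ through $8e_1$, each with $m=16$ and volume $2^{j-1}$. Together they contribute $(1-z^{16})^{-3+6-4}$. So the eigenvalues of the monodromy which have even order are exactly the primitive sixteenth roots of unity.

Let $\Lambda$ be the set of all eigenvalues of the monodromy. Each of $\Lambda$ and $-\Lambda$ contains an element of order $16$ and none of order $8$. Hence neither is closed under squaring.

Take a primitive form of minimal exponent $r$. At $t=0$, the connection $u\p_u-u^{-1}E\circ{}+N$ is the Gau\ss--Manin connection of $g$, and it has a logarithmic pole at $u=\infty$. So $\Lambda$ is the set of eigenvalues of $e^{2\pi\sqrt{-1}N}$. Suppose that the Frobenius manifold is locally that of an orbifold $Z$. Then $4-2r=\dim Z$, and the flat endomorphism $N$ equals $\Gr+r$. Therefore $\pm\Lambda$, for one choice of sign, is the set of the numbers
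\[
e^{2\pi\sqrt{-1}\,\mathrm{age}(\gamma)}=\det(\gamma\mid T_pZ),\qquad p\in Z,\ \gamma\in\mathrm{Aut}(p).
\]
This set is closed under squaring, which is a contradiction.
\end{proof}

\end{document}
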